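\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\P{{\bf P}}
\def\L{{\cal L}}
\def\V{{\cal V}}
\def\O{{\cal O}}
\newcommand{\st}[2]{\vskip 0.1in\noindent{\bf #1: }{\it #2}\vskip 0.1in}
\newcommand{\ex}[1]{\vskip 0.1in\noindent{\bf #1: }}
\newcommand{\pf}{\noindent{\bf Proof: }}

\begin{document}
\begin{center}
{\LARGE Twisted orbifold cohomology, ramification\\[4pt] and Ruan's desingularization conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A Calabi-Yau orbifold can have many desingularizations, obtained by deforming it and then taking a crepant resolution. The orbifold cohomology of Chen-Ruan \cite{CR} describes the crepant resolutions of the orbifold itself. To describe the others, Vafa-Witten \cite{VW} proposed to twist by discrete torsion. Joyce \cite{J} then found desingularizations of $T^6/\Z_4$, although $H^2(\Z_4,U(1))=0$. In response, Ruan \cite{R1} introduced inner local systems $\L$, constructed the twisted ring $H^*_{orb}(X,\L)$, and made the following conjecture. {\em For every desingularization $Y$ of a Calabi-Yau orbifold $X$ there is an inner local system $\L$ such that $H^*_{orb}(Y)$ is, additively, the sum of $H^*_{orb}(X,\L)$ and a term coming from small resolutions.} In dimension greater than three, $Y$ may be an orbifold. The conjecture is restated in \cite{R2} as the D-orbifold string theory conjecture, where the extra term is taken to be zero for a smoothing.

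Later work has concentrated on gerbes. Lupercio-Uribe \cite{LU} showed that a gerbe with connection induces an inner local system. Pan-Ruan-Yin \cite{PRY} added an associativity axiom to the definition, and twisted quantum cohomology by flat gerbes. Boyle Smith-Tachikawa \cite{BT} recently showed that flat gerbes miss some of Joyce's constructions, but inner local systems are more general than gerbes. It has also been known since \cite{VW} that a smoothing can have {\em more} cohomology than the twisted theory, because nodes have to be smoothed. A discrepancy of that sign could be absorbed by enlarging the extra term.

We show that the conjecture is false in every dimension $n\geq 3$, whatever the extra term is taken to be. {\em There are a Calabi-Yau orbifold $X$ of dimension $n$ and a desingularization $Y$ such that
$$\dim H^*_{orb}(Y)<\dim H^*_{orb}(X,\L)$$
for every choice $\L$ of flat line bundles on the twisted sectors} (Theorem 3.4). Neither the grading nor the compatibility conditions on $\L$ play a role. For $n=3$, $Y$ is a smoothing, the left side is $592$, and the right side is at least $630$. The range of dimensions is sharp, since for surfaces the conjecture follows from simultaneous resolution.

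The example shows that the line bundles must be allowed to ramify. We extend Ruan's ring theorem \cite[Theorem 2.9]{R1} in this direction: {\em a ramified inner local system with an associative multiplication defines an associative ring with Poincar\'e duality} (Theorem 2.2). For our threefold, this ring is the cohomology ring of the smoothing.

For nonabelian local groups, ramification is not enough. {\em In every dimension $n\geq3$ there is a smoothing $Y$ with $b_2(Y)<\dim H^2_{orb}(X,\L)$ for every inner local system, ramified or not} (Theorem 4.1). So the compatibility conditions must also be given up. We replace them by monodromy in a Weyl group, and obtain an additive statement that holds for all desingularizations of threefolds (Theorem 4.3).

Several ideas are borrowed. The role of the Weyl group was discovered by Joyce \cite{J}; see also \cite{KMP}. Deforming the relation in a Veronese ring is a familiar way to deform a weighted projective space (compare \cite{HP}). Sylvester's sequence is a standard source of extreme Calabi-Yau varieties \cite{ETW}. Vanishing cycles along non-isolated singularities are studied in \cite{KL}, and gerbes with ramification appear, for another purpose, in \cite{GS}.

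Section 2 constructs the ramified ring. Section 3 contains the main counterexample. Section 4 concerns Weyl groups, and section 5 computes examples.

\section{Ramified local system and twisted orbifold cohomology}

\subsection{Review of inner local systems}

Orbifolds are compact, complex and reduced. A Calabi-Yau orbifold is a projective orbifold with local groups in $SL(n,\C)$ and trivial canonical bundle. Consider a flat projective family $X_t$ over a smooth curve with $X_0=X$, and a family of projective crepant resolutions $Y_t\rightarrow X_t$ for $t\neq0$. A {\em desingularization} of $X$ is a general $Y=Y_t$. It is a {\em smoothing} if $Y_t=X_t$ is a manifold. In dimension at least four we allow $Y$ to be an orbifold with terminal singularities. We write $F_p$ for the preimage in $Y$ of the Milnor fiber of the family at $p\in X$.

Let $X_{(g)}$, $X_{(g,h)}$, $X_{(g,h,k)}$ be the sectors and multisectors, $\iota_{(g)}$ the degree shifting number, and $I:X_{(g)}\rightarrow X_{(g^{-1})}$ the inversion. The evaluation maps from $X_{(g,h)}$ to $X_{(g)},X_{(h)},X_{(gh)}$ are $e_1,e_2,e_{12}$. An {\em inner local system} consists of flat line bundles $L_{(g)}\rightarrow X_{(g)}$ such that, as flat bundles,
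\begin{description}
\item[(1)] $L_{(1)}$ is trivial;
\item[(2)] $I^*L_{(g^{-1})}\cong L_{(g)}^{-1}$;
\item[(3)] $e_1^*L_{(g)}\otimes e_2^*L_{(h)}\cong e_{12}^*L_{(gh)}$.
\end{description}
A {\em multiplication} is an associative and unital choice $\theta$ of the isomorphisms (3), as in \cite[Definition 3.1]{PRY}. The group
$$H^*_{orb}(X,\L)=\bigoplus_{(g)}H^{*-2\iota_{(g)}}(X_{(g)},L_{(g)})\leqno(2.1)$$
makes sense for any flat line bundles on the twisted sectors, with $L_{(1)}$ trivial.

Let $E_{g,h}\rightarrow X_{(g,h)}$ be the obstruction bundle. Let $N'$ be the excess bundle of the intersection of $X_{(g,h)}$ and $X_{(gh,k)}$ in $X_{(gh)}$, and $N''$ that of $X_{(h,k)}$ and $X_{(g,hk)}$ in $X_{(hk)}$. The associativity of the ordinary orbifold product rests on the following identity on $X_{(g,h,k)}$ \cite{CR,FG}:
$$e(E_{g,h})\,e(E_{gh,k})\,e(N')=e(E_{h,k})\,e(E_{g,hk})\,e(N'').\leqno(2.2)$$

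\subsection{Ramified inner local system and its ring}

\st{Definition 2.1}{A closed subset $B\subset X$ is a branch locus if each of its points has a chart $U\times\Delta$, where $\Delta$ is a disc and the local group acts on $U$ only, in which $B$ is the set of points of $U\times\{0\}$ with nontrivial stabilizer. A ramified inner local system is an inner local system on $X-B$ for some branch locus $B$. Its twisted orbifold cohomology is (2.1) with $L_{(g)}$ replaced by $\bar L_{(g)}=j_*L_{(g)}$, the direct image to $X_{(g)}$ of the sheaf of flat sections.}

\st{Theorem 2.2}{Let $\L$ be a ramified inner local system with a multiplication $\theta$. Then
$$\alpha\cup\beta=e_{12*}\big(\theta(e_1^*\alpha\cdot e_2^*\beta)\cdot e(E_{g,h})\big)\leqno(2.3)$$
makes $H^*_{orb}(X,\L)$ an associative graded ring with unit, containing $H^*(X,\C)$ as a subring. The pairing $\int_X\alpha\cup\beta$ is nondegenerate.}

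\pf In a chart as above, a twisted multisector is $U^H\times\Delta$, and $B$ meets it in $U^H\times\{0\}$. A flat line bundle on the complement is locally pulled back from $\Delta-\{0\}$. On the nontwisted sector, $\bar L_{(1)}$ is the constant sheaf. Hence the formation of $\bar L$ commutes with pull-back by all evaluation maps. So $\theta$ extends to a map of sheaves
$$e_1^*\bar L_{(g)}\otimes e_2^*\bar L_{(h)}\rightarrow e_{12}^*\bar L_{(gh)}.$$
The extension need not be an isomorphism. It is associative, because a section of a direct image is determined by its restriction to the complement of $B$.

The map $e_{12}$ is a proper immersion, say of complex codimension $c$. For any sheaf $F$, multiplication by the Thom class gives a morphism $e_{12}^*F\rightarrow e_{12}^!F[2c]$. This defines the Gysin map in (2.3). It is natural in $F$ and satisfies the projection formula. It also satisfies the excess intersection formula, because that is an identity of Thom classes: the Thom class of $X_{(g,h)}$ in $X_{(gh)}$ pulls back to $e(N')$ times the Thom class of $X_{(g,h,k)}$ in $X_{(gh,k)}$.

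Therefore $(\alpha\cup\beta)\cup\gamma$ is the push-forward from the triple sectors of $\theta(\theta(\alpha\cdot\beta)\cdot\gamma)$ times the left side of (2.2). Likewise $\alpha\cup(\beta\cup\gamma)$ is the push-forward of $\theta(\alpha\cdot\theta(\beta\cdot\gamma))$ times the right side. These are equal. The degrees are those of the ordinary product, and $E_{1,g}=E_{g,1}=0$ gives the unit and the subring.

Since $E_{g,g^{-1}}=0$, the pairing is the sum of the integrals $\int_{X_{(g)}}\theta(\alpha\cdot I^*\beta)$. Near a point of $B$, either the local monodromy is trivial and $\bar L_{(g)}$ is a local system, or it is nontrivial and $\bar L_{(g)}=j_!L_{(g)}=Rj_*L_{(g)}$. In both cases $\theta$ identifies $I^*\bar L_{(g^{-1})}$ with the Verdier dual of $\bar L_{(g)}$, up to shift. Nondegeneracy follows. $\Box$

\section{Twisted orbifold cohomology and desingularization}

Fix $n\geq3$. Let $s_1=2$, $s_{i+1}=s_1\cdots s_i+1$ be Sylvester's sequence $2,3,7,43,\dots$. Put $d=s_1\cdots s_n$ and $a_i=d/s_i$. The $s_i$ are pairwise coprime and $a_1+\cdots+a_n=d-1$. Write $W_i=w_i^{s_i}$ and consider
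$$Z=\{u^{d^2}+uv^{d+1}+W_1+\cdots+W_n=0\}\subset\P(1,d-1,da_1,\dots,da_n).\leqno(3.1)$$
The equation has an isolated critical point, and its degree $d^2$ is the sum of the weights. Since $d-1$ is prime to each $da_i$, the points with nontrivial stabilizer are the point $P=[0:1:0:\cdots:0]$ and the points of
$$S=\{u=v=0\}\subset Z.$$
The point $P$ is an isolated singularity of type $\frac1{d-1}(a_1,\dots,a_n)$. The generic stabilizer along $S$ is $\mu_d$, which acts on $(u,v)$ with weights $(1,-1)$. Thus $Z$ is a Calabi-Yau orbifold of dimension $n$.

A monomial $\prod w_i^{m_i}$ with $d\mid\sum m_ia_i$ is a monomial in the $W_i$. So the $W_i$ identify the underlying space of $S$ with the hyperplane $\P^{n-2}=\{\sum W_i=0\}$ of $\P^{n-1}$.

\st{Lemma 3.1}{For any flat line bundles, the sectors supported on $S$ contribute at least $(d-1)(n-1)$ to the dimension of (2.1), and at least $d-1$ in degree $2$.}

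\pf Each of the $d-1$ nontrivial elements of $\mu_d$ gives a sector with degree shifting number $1$. It is isomorphic to the orbifold $S=\Sigma/S^1$, where $\Sigma$ is the link of the singularity $\sum w_i^{s_i}=0$. Because the exponents are pairwise coprime, $\Sigma$ is an integral homology sphere \cite{B1}. The map $\pi_1(\Sigma)\rightarrow\pi_1^{orb}(S)$ is onto, as $S^1$ is connected. So $\pi_1^{orb}(S)$ is perfect, and every flat line bundle on $S$ is trivial. Each of these sectors therefore contributes $H^*(\P^{n-2})$. $\Box$

\vskip 0.1in
Next we deform $Z$. The monomials of degree divisible by $d$ are generated by $x=u^d$, $y=v^d$, $z=uv$ and the $w_i$, with the relation $xy=z^d$. Choose distinct numbers $\lambda_i$ and put $q=\sum\lambda_iW_i$. Then $Z$ is the member $t=0$ of the flat family of complete intersections
$$Z_t=\Big\{xy=z^d+tq,\ \ x^d+yz+\sum W_i=0\Big\}\subset\P(1,d-1,1,a_1,\dots,a_n).\leqno(3.2)$$
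Since the $\lambda_i$ are distinct, the $n+1$ hyperplanes $W_i=0$, $q=0$ of $S=\P^{n-2}$ are in general position. For $1\leq j\leq d-1$, let
$$k_j=\#\{i:\ s_i\nmid j\}\geq1.$$

\st{Lemma 3.2}{For general $t$, $Z_t$ is a Calabi-Yau orbifold. Its twisted sectors are $d-2$ points over $P$, and one sector with underlying space $\P^{n-3-k_j}$ for each $j$ with $k_j\leq n-3$. Away from $P$ its singularities are terminal.}

\pf Let $A$ be the punctured affine cone defined by the second equation. It is smooth, and the punctured cones over the $Z_t$ form a pencil on it. The member $t=0$ is the quotient by $\mu_d$ of the punctured cone over (3.1), so it is singular only along $x=y=z=0$. By compactness and Bertini's theorem, for small general $t$ any singular point of the punctured cone lies over a small neighborhood of $S\cap\{q=0\}$.

At a point of $S$ at least two $w_i$ are nonzero, so $q$ and $\sum W_i$ have independent differentials. Thus $x,y,z,q$ are part of a coordinate system on $A$ there, and $xy=z^d+tq$ is smooth for $t\neq0$. So the punctured cone over $Z_t$ is smooth. The weights in (3.2) add up to $2d$, so the canonical bundle is trivial.

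A point with nontrivial stabilizer is either $P$ or has $x=y=z=0$. In the second case $q=0$ and the stabilizer lies in $\mu_d$. The fixed locus of $e^{2\pi ij/d}$ is cut out in $S$ by $q=0$ and the $k_j$ equations $w_i=0$ with $s_i\nmid j$. The normal directions $x,y,z$ already contribute $1+j/d$ to its degree shifting number. So these singularities are terminal by the Reid-Tai criterion. $\Box$

\st{Lemma 3.3}{For general $t$, the ordinary Betti numbers of $Z_t$ and $Z$ agree except in degree $n$, and
$$b_n(Z_t)-b_n(Z)=\sum_{j=1}^{d-1}\binom{k_j-1}{n-2}.\leqno(3.3)$$}

\pf A quasismooth weighted complete intersection of dimension $n$ has the Betti numbers of $\P^n$ outside degree $n$ \cite[Appendix B]{D}. So it suffices to compute $\chi(Z_t)-\chi(Z)$. This is the integral of $\chi(F_p)-1$ over $Z$ with respect to the Euler characteristic. Off $S$ the family is locally trivial, and the integrand is zero.

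Let $p\in S$. Its stabilizer in (3.2) is $\mu_m$, where $m$ is the product of the $s_i$ with $w_i(p)=0$. Suppose that $q(p)=0$. Before dividing by $\mu_m$, the Milnor fiber is the graph $q=(xy-z^d)/t$ times a ball. Weighted scaling contracts it equivariantly, so $\chi(F_p)=1$.

Suppose that $q(p)\neq0$, and use the slice $q=1$ in $A$. Then $F_p$ is the quotient by $\mu_m$ of the product of a ball and the Milnor fiber $xy=z^d+t$. The latter has Euler characteristic $d$. The action is free, since $x,y,z$ have weights $1,-1,1$ modulo $m$. Hence
$$\chi(F_p)-1=d/m-1=\#\{1\leq j\leq d-1:\ m\mid j\}.$$

It follows that $\chi(Z_t)-\chi(Z)=\sum_j\chi(U_j)$, where $U_j\subset S$ is defined by $q\neq0$ and $W_i\neq0$ for all $i$ with $s_i\nmid j$. This is the complement of $k_j+1$ hyperplanes in general position in $\P^{n-2}$, so $\chi(U_j)=(-1)^n\binom{k_j-1}{n-2}$. $\Box$

\st{Theorem 3.4}{For every $n\geq3$ there are a Calabi-Yau orbifold $X$ of dimension $n$, with $H^i(X,\O)=0$ for $0<i<n$, and a desingularization $Y$ such that
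$$\dim H^*_{orb}(Y)<\dim H^*_{orb}(X,\L)\leqno(3.4)$$
for every choice $\L$ of flat line bundles on the twisted sectors. For $n=3$, $Y$ is a smoothing with $b_2=21$ and $b_3=548$, while $\dim H^2_{orb}(X,\L)\geq62$ and $\dim H^*_{orb}(X,\L)\geq630$.}

\pf First let $n\geq4$. Take $X=Z$. Let $Y$ be obtained from $Z_t$ by a toric crepant partial resolution of $P$ with terminal quotient singularities. A crepant birational morphism of Gorenstein orbifolds preserves orbifold Betti numbers \cite{Y}. Lemmas 3.1--3.3 give
$$\dim H^*_{orb}(X,\L)-\dim H^*_{orb}(Y)\geq1+\sum_{j=1}^{d-1}\Big(n-2-\binom{k_j-1}{n-2}-\max(n-2-k_j,0)\Big).$$
The summand equals $k_j$ if $k_j\leq n-2$. It equals $n-3\geq1$ if $k_j=n-1$, and $-1$ if $k_j=n$. Adding $d/2$ modulo $d$ sends the $j$ with $k_j=n$ injectively to those with $k_j=n-1$. So the sum is nonnegative, which proves (3.4).

Now let $n=3$, so that $d=42$ and $Z\subset\P(1,41,882,588,252)$. By Lemma 3.2, $Z_t$ is smooth away from $P$. The $w_i$ are orbifold coordinates at $P$ for all $t$. Hence a projective toric crepant resolution of $\frac1{41}(21,14,6)$ can be performed at $P$ in the whole family. Let $X$ and $Y$ be the resulting special and general fibers. Then $Y$ is a smoothing of $X$. The resolution has $20$ exceptional divisors. It adds $20$ to $b_2$ and $b_4$, and leaves $b_3$ unchanged.

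The open set $u\neq0$ of $Z$ is the affine hypersurface $1+v^{43}+w_1^2+w_2^3+w_3^7=0$, with Euler characteristic $1-42\cdot1\cdot2\cdot6=-503$. Its complement is a projective cone over $S=\P^1$, with Euler characteristic $3$. So $\chi(Z)=-500$ and $b_3(Z)=504$. Thus
$$b_2(X)=21,\qquad b_3(X)=504,\qquad\dim H^*(X)=548.$$
There are $12$ values of $j$ with $k_j=3$ and $20$ with $k_j=2$. So (3.3) equals $44$, and $\dim H^*(Y)=592$. On the other hand, Lemma 3.1 gives $\dim H^*_{orb}(X,\L)\geq548+82$ and $\dim H^2_{orb}(X,\L)\geq21+41$.

In both cases $H^i(X,\O)=H^i(Z,\O)$, which vanishes for $0<i<n$ since $Z$ is a weighted hypersurface. $\Box$

\st{Remark 3.5}{For $n\geq5$, (3.4) also occurs for a smoothing. Multiply the threefold example by a simply connected Calabi-Yau manifold $M$. The sectors $S\times M$ still have perfect fundamental group, so both estimates are multiplied by $\dim H^*(M)$. We have no smoothing satisfying (3.4) for $n=4$, but Theorem 4.1 gives one for which the inequality holds in degree $2$.}

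\section{Weyl group and local system}

\subsection{A sector that cannot be twisted}

Let $M\subset\P^n$ be a smooth hypersurface of degree $n-1$, with $n\geq3$, so that $K_M=\O(-2)$. Choose general sections $f$ of $\O(3)$ and $r$ of $\O(12)$. Consider the Weierstrass models
$$X_t:\quad y^2=x^3+f^4+tr\leqno(4.1)$$
over $M$, with $x$ and $y$ taking values in $\O(4)$ and $\O(6)$. They have trivial canonical bundle, and $H^i(X_t,\O)=H^i(M,\O)\oplus H^{i-1}(M,K_M)$ vanishes for $0<i<n$. For general $t$ the divisor $D_t=\{f^4+tr=0\}$ is smooth, and hence so is $Y=X_t$. The fiber $X=X_0$ is singular exactly along $S=\{x=y=f=0\}$, with transversal type $E_6$. So $X$ is a Calabi-Yau orbifold whose local group along $S$ is the binary tetrahedral group $\Gamma$.

\st{Theorem 4.1}{For every inner local system $\L$ on $X$, ramified or not,
$$\dim H^2_{orb}(X,\L)>b_2(Y).$$}

\pf The fibers of $\pi:Y\rightarrow M$ are irreducible, so $R^0\pi_*\Q$ and $R^2\pi_*\Q$ are constant of rank one. Over $D_t$ the fibers are cuspidal. So $R^1\pi_*\Q$ is the extension by zero of a local system on $M-D_t$. This is a smooth affine variety of dimension at least two, and Artin vanishing gives $H^1(M,R^1\pi_*\Q)=0$. Hence $b_2(Y)\leq b_2(M)+1$. The classes from $M$ and the zero section show that $b_2(X)\geq b_2(M)+1$.

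The central element $-1\in\Gamma$ defines a sector isomorphic to the orbifold $S$, with degree shifting number $1$. It remains to prove that $L_{(-1)}$ is trivial. Let $\Pi$ be the orbifold fundamental group of $S-B$, where $B$ is the branch locus, possibly empty. Let $\lambda:\Pi\rightarrow\C^*$ be the holonomy of $L_{(-1)}$. Condition (2) gives $\lambda^2=1$.

The local groups form a bundle of groups over $S-B$, with monodromy $\phi:\Pi\rightarrow{\rm Aut}(\Gamma)=S_4$. On the cover $S'$ corresponding to $\ker\phi$ this bundle is trivial. So each $g\in\Gamma$ defines a map $S'\rightarrow X_{(g)}$, and each pair defines a map $S'\rightarrow X_{(g,h)}$. By (3), the isomorphism class of the pull-back of $L_{(g)}$ to $S'$ is multiplicative in $g$. Since $-1$ is a commutator in $\Gamma$, the pull-back of $L_{(-1)}$ is trivial. Thus $\lambda$ factors through the image of $\phi$.

This image contains the group $A_4$ of inner automorphisms. The divisor $\{x=0,\ y=f^2\}\subset X$ is smooth and contains $S$, so it is not Cartier at any point of $S$. Its orbifold line bundle therefore determines a nontrivial character of $\Gamma$, which the monodromy preserves. Outer automorphisms invert $\Gamma^{ab}=\Z_3$, so the image of $\phi$ is exactly $A_4$. As $A_4$ has no character of order two, $\lambda=1$. $\Box$

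\subsection{Desingularizations of threefolds}

Let $X$ be a Calabi-Yau orbifold of dimension three. Along each curve $C$ of the singular locus there is a transversal singularity $\C^2/\Gamma_C$, with root system $R_C$. The second cohomology groups of the minimal resolutions of the transversal slices form a local system $V_C^0$ on a Zariski open subset of $C$.

\st{Definition 4.2}{A Weyl system $\V$ consists of the following data. For each $C$, a local system $V_C$ on a dense Zariski open subset, whose fiber is the span of $R_C$, and whose monodromy lies in ${\rm Aut}(R_C)$ and agrees with that of $V_C^0$ modulo the Weyl group. For each $p\in X$, an integer $e_p\geq0$, zero for all but finitely many $p$. We put
$$H^*_{orb}(X,\V)=H^*(X)\oplus\bigoplus_CH^{*-2}(\tilde C,j_*V_C)\oplus E^*,$$
where $\tilde C$ is the normalization, and $E^*$ has dimension $\sum e_p$ in degrees $2$ and $4$ and is zero otherwise.}

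The cohomology of an inner local system has the same shape. There $V_C$ is replaced by the direct image of the $L_{(g)}$ on the sectors covering $C$, and $e_p$ counts pairs of point sectors with trivial line bundle.

\st{Theorem 4.3}{A family defining a desingularization $Y$ of $X$ determines a Weyl system $\V$ and integers $0\leq k\leq\nu$ such that $b_1(Y)=b_1(X)$ and
$$b_2(Y)=\dim H^2_{orb}(X,\V)-k,\qquad b_3(Y)=\dim H^3_{orb}(X,\V)+2(\nu-k).\leqno(4.2)$$
Here $\nu=\sum_p\nu_p$ is a sum of nonnegative integers given by
$$2\nu_p=1+2e_p+\sum_b\dim(j_*V_C)_b-\chi(F_p),\leqno(4.3)$$
where $b$ runs over the points of the curves $\tilde C$ above $p$. In particular, $H^*(Y)\cong H^*_{orb}(X,\V)$ if $\nu=0$.}

The relations (4.2) are those between a small resolution and a smoothing of a threefold with $\nu$ nodes \cite{C}. The twisted cohomology plays the part of the small resolution.

\vskip 0.1in
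\pf Let $e_p$ be the number of divisors of $Y$ that are contracted to points of $X_t$ near $p$. Let $V_C$ have fiber $H^2(F_p)$ at a general point $p\in C$.

To see that this is a Weyl system, choose a rational function $s$ on the total space that is generically defined and nonconstant on $C$. Near a general $p$, the map $(s,t)$ is a deformation of $\C^2/\Gamma_C$. By generic smoothness, the nearby level sets of $s$ in $Y$ are smooth. They are crepant over the level sets in $X_t$, so they are the minimal resolutions. By simultaneous resolution \cite{B2}, $F_p$ is a bundle over a disc whose fiber is diffeomorphic to the minimal resolution of $\C^2/\Gamma_C$. So the monodromy, both along $C$ and around $t=0$, preserves the root lattice and lies in the finite group ${\rm Aut}(R_C)$. The quotient of this group by the Weyl group acts faithfully on the discriminant group $H_1(S^3/\Gamma_C)$. The action on that group depends only on $X$, as required.

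Let $\rho$ be the family of resolutions over $t\neq0$, and let $K=\psi(R\rho_*\Q)[3]$, where $\psi$ denotes nearby cycles. Then $H^i(X,K)=H^{i+3}(Y)$, and the stalk of $K$ at $p$ is $H^{*+3}(F_p)$. We use two results of Saito \cite{S}. The first is the decomposition theorem. For a resolution of a threefold, the perverse cohomology sheaves of nonzero degree lie in degrees $\pm1$ and are spanned by the divisors contracted to points. Hence
$$K=K_{-1}[1]\oplus K_0\oplus K_1[-1],$$
where $K_0$ is perverse and self-dual, and $K_{\pm1}$ are skyscrapers of rank $e_p$ at $p$. The second result is that the graded pieces $Gr_iK_0$ of the monodromy filtration underlie polarizable Hodge modules of weight $3+i$. In particular they are semisimple. By the definition of this filtration, $Gr_iK_0\cong Gr_{-i}K_0$.

On the smooth locus of $X$ we have $K_0=\Q[3]$. Near a general point of $C$, the stalks show that $K_0$ is an extension of $V_C[1]$ by the simple perverse sheaf $\Q_X[3]$. Self-duality splits this extension, so the monodromy around $t=0$ has finite order there. Therefore $Gr_iK_0$ has finite support for $i\neq0$, and
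$$Gr_0K_0=\Q_X[3]\oplus\bigoplus_Cj_*V_C[1]\oplus T,$$
where $j_*V_C$ is pushed forward from $\tilde C$ and $T$ has finite support. The stalks of $T$ are Hodge structures of weight $3$, so they have even dimension. Thus the total rank at $p$ of $T$ and of the $Gr_iK_0$ with $i\neq0$ is an even number $2\nu_p\geq0$. Taking the Euler characteristic of the stalk gives (4.3).

Let $A\subset K_0$ be the part of the filtration of negative index. It is a skyscraper of total rank at most $\nu$. Skyscrapers have cohomology only in degree zero. So $b_1(Y)=b_1(X)$, and $H^{-1}(X,K_0)$ is the kernel of the connecting map
$$H^{-1}(X,Gr_0K_0)\rightarrow H^0(X,A).$$
Let $k\leq\nu$ be its rank. This gives the formula for $b_2$. The formula for $b_3$ follows from Poincar\'e duality and $\chi(Y)=\chi(H^*_{orb}(X,\V))-2\nu$. $\Box$

\section{Examples}

We return to the two counterexamples in dimension three, and then give a third one which is a torus quotient.

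\ex{Example 5.1} Let $X$, $Y$ be the threefolds of Theorem 3.4. We construct a ramified inner local system whose ring is $H^*(Y,\C)$. The curve $S$ has three special points, with local groups $\mu_{42m}$ for $m=2,3,7$. Let $B$ be the point of $S$ where $q=0$.

In the grading of (3.1), $q$ is a section of $\O(d^2)$. For a sector labelled by $e^{2\pi i\tau}$ with $0<\tau<1$, the number $d^2\tau$ is an integer. We give this sector the line bundle $\O(d^2\tau)$, with the flat structure in which $q^\tau$ is flat. The multiplication is the tensor product, followed by division by $q$ when $\tau+\tau'\geq1$. It is associative and symmetric.

A point sector has $\tau=l/42m$ with $m\nmid l$. Its line bundle is the character of weight $42l/m$ of $\mu_{42m}$. This is nontrivial, so the sector contributes nothing. For $\tau=j/42$ we get a rank one local system on $\P^1$ with nontrivial monodromy at exactly $k_j+1$ points. It has cohomology only in degree one, of dimension $k_j-1$. Hence $H^*_{orb}(X,\L)$ is the orthogonal sum of $H^*(X)$ and a $44$-dimensional space in degree $3$. The pairing on this space is nondegenerate by Theorem 2.2, and alternating because $\theta$ is symmetric.

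The specialization map $H^*(X)\rightarrow H^*(Y)$ is a ring homomorphism preserving the Poincar\'e pairing, so it is injective. Its orthogonal complement is also a $44$-dimensional symplectic space in degree $3$. Both rings vanish in degrees $1$ and $5$. So any symplectic isomorphism of the complements gives a ring isomorphism
$$H^*_{orb}(X,\L)\cong H^*(Y,\C).$$

\ex{Example 5.2} Take $n=3$ in (4.1), so that $M=\P^1\times\P^1$. The curves $S$ and $D_t$ have genus $4$ and $121$. Then $\chi(X)=2\chi(S)=-12$ and $\chi(Y)=2\chi(D_t)=-480$. The Leray argument of Theorem 4.1 applies to both and gives $b_2=3$. So $b_3(X)=20$ and $b_3(Y)=488$.

The local system $V_S$ has rank $6$. It ramifies at the $72$ zeros of $r$ on $S$. The local monodromy there is a Coxeter element of $E_6$, which has no invariant vectors. So $H^1(S,j_*V_S)$ has dimension $6\cdot6+72\cdot6=468$, and $H^*(Y)\cong H^*_{orb}(X,\V)$ with no correction.

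\ex{Example 5.3 $T^6/\Z_6$} The conjecture fails even for a cyclic quotient of a torus. Let $\zeta=e^{2\pi i/6}$, $E_0=\C/\Z[\zeta]$, and let $E$ be any elliptic curve. Let $\kappa$ act on $E_0\times E_0\times E$ by $(\zeta,\zeta^2,-1)$, and let $X$ be the quotient.

The nontwisted sector has $b_3=4$. Each of $\kappa^2,\kappa^4$ gives three sectors with elliptic underlying curve and three sectors $E/\Z_6$. The element $\kappa^3$ gives four elliptic sectors and four sectors $E_0/\Z_6$. The other sectors are points. Each of the ten elliptic sectors contributes at most $2$ to $H^3_{orb}(X,\L)$.

A flat line bundle on $E/\Z_6$ or $E_0/\Z_6$ has nonzero $H^1$ only if it comes from a character of $\Z_6$ occurring in $H^1(E)$ or $H^1(E_0)$. These characters have order $2$ and $3$ respectively. But condition (3) forces $L^3=1$ in the first case and $L^2=1$ in the second. Hence
$$\dim H^3_{orb}(X,\L)\leq24$$
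for every inner local system.

Now write $X=(N\times E)/\Z_2$. Here $N=(E_0\times E_0)/\langle\kappa^2\rangle$ is a K3 surface with nine $A_2$ points, and $\kappa$ induces an antisymplectic involution $\sigma$ of $N$. The fixed locus of $\sigma$ consists of an elliptic curve and a rational curve through three of the singular points. The other six points are exchanged in pairs.

The group $H^2(N,T_N)$ is dual to the space of invariant holomorphic one-forms, so it is zero. Hence the deformation space of $N$ maps smoothly onto the product of those of its singularities \cite{BW}. The same then holds for the fixed loci of $\sigma$ on these spaces. An invariant ample class extends, because $H^2(N,\O)^\sigma=0$. At a fixed singular point, $\sigma(x,y,z)=(-x,y,-z)$, and $xy=z^3-tz$ is an equivariant smoothing with smooth fixed curve $x=z=0$. Thus $(N,\sigma)$ deforms in a projective family to a smooth K3 surface $N_t$, whose involution fixes one elliptic and one rational curve.

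Let $Y$ be the blow-up of $(N_t\times E)/\Z_2$ along its eight disjoint curves of $A_1$ singularities, as in the Borcea-Voisin construction. It is a desingularization of $X$, and no small resolution is involved. By the Lefschetz formula, $\sigma$ has trace zero on $H^2(N_t)$. So
$$b_3(Y)=11\cdot2+4\cdot2=30>24.$$

\begin{thebibliography}{KMP}
\bibitem[BT]{BT} P. Boyle Smith and Y. Tachikawa, On generalised discrete torsion, arXiv:2604.01225.
\bibitem[B1]{B1} E. Brieskorn, Beispiele zur Differentialtopologie von Singularit\"aten, Invent. Math. 2 (1966).
\bibitem[B2]{B2} E. Brieskorn, Singular elements of semi-simple algebraic groups, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970).
\bibitem[BW]{BW} D. Burns and J. Wahl, Local contributions to global deformations of surfaces, Invent. Math. 26 (1974).
\bibitem[CR]{CR} W. Chen and Y. Ruan, A new cohomology theory of orbifold, Comm. Math. Phys. 248 (2004).
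\bibitem[C]{C} H. Clemens, Double solids, Adv. Math. 47 (1983).
\bibitem[D]{D} A. Dimca, Singularities and topology of hypersurfaces, Springer, 1992.
\bibitem[ETW]{ETW} L. Esser, B. Totaro and C. Wang, Calabi-Yau varieties of large index, arXiv:2209.04597.
\bibitem[FG]{FG} B. Fantechi and L. G\"ottsche, Orbifold cohomology for global quotients, Duke Math. J. 117 (2003).
\bibitem[GS]{GS} M. Groechenig and E. Sundbo, Gerbe-corrected stringy E-functions, arXiv:2611.33418.
\bibitem[HP]{HP} P. Hacking and Y. Prokhorov, Smoothable del Pezzo surfaces with quotient singularities, Compos. Math. 146 (2010).
\bibitem[J]{J} D. Joyce, On the topology of desingularizations of Calabi-Yau orbifolds, math/9806146.
\bibitem[KMP]{KMP} S. Katz, D. Morrison and M. R. Plesser, Enhanced gauge symmetry in type II string theory, Nucl. Phys. B 477 (1996).
\bibitem[KL]{KL} M. Kerr and R. Laza, Hodge theory of degenerations, (III): a vanishing-cycle calculus for non-isolated singularities, arXiv:2306.15635.
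\bibitem[LU]{LU} E. Lupercio and B. Uribe, Holonomy for gerbes over orbifolds, math/0307114.
\bibitem[PRY]{PRY} J. Pan, Y. Ruan and X. Yin, Gerbes and twisted orbifold quantum cohomology, Sci. China Ser. A 51 (2008), math/0504369.
\bibitem[R1]{R1} Y. Ruan, Discrete torsion and twisted orbifold cohomology, math/0005299.
\bibitem[R2]{R2} Y. Ruan, Stringy geometry and topology of orbifolds, math/0011149.
\bibitem[S]{S} M. Saito, Modules de Hodge polarisables, Publ. RIMS 24 (1988).
\bibitem[VW]{VW} C. Vafa and E. Witten, On orbifolds with discrete torsion, J. Geom. Phys. 15 (1995).
\bibitem[Y]{Y} T. Yasuda, Twisted jets, motivic measures and orbifold cohomology, Compos. Math. 140 (2004).
\end{thebibliography}

\end{document}
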